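# The all-or-nothing theorem for planted subgraphs from one inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mossel, Niles-Weed, Sohn, Sun and Zadik characterized the dense, delocalized graphs whose recovery from Erdős–Rényi noise has an all-or-nothing transition. We give a short, self-contained proof. It rests on one inequality, valid for every graph and every noise level: the intersection of the planted copy with a posterior sample nearly minimizes the expected number of copies in $G(n,p)$, among all subgraphs of the planted graph. The inequality follows from two exact expectations and Jensen's inequality. It also gives short proofs of their exponential-scale theorem and of the MMSE thresholds of Lee, Pernice, Rajaraman and Zadik.

## 1. Introduction

### The theorem

We identify a graph $J$ with its edge set. Write $|J|$ for its number of edges, $V(J)$ for the vertices they cover, and $v(J)=|V(J)|$. Let $M_J$ be the number of copies of $J$ in $K_n$, with $M_\varnothing=1$.

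Let $H=H_n\subseteq K_n$ have $m\ge1$ edges and $v$ vertices. Let $S$ be a uniformly random copy of $H$ in $K_n$, and let $G\sim G(n,p)$ be independent of $S$, with $0<p\le1$. We observe $Y=S\cup G$. Put

$$
\mathrm{MMSE}(p)=\mathbb E\big\|\mathbf 1_S-\mathbb E[\mathbf 1_S\mid Y]\big\|_2^2,
\qquad
\rho=\rho(p)=1-\frac{\mathrm{MMSE}(p)}{m}.
$$

The model has an *all-or-nothing transition* (AoN) at $p^*=p_n^*\in(0,1]$ if, for every fixed $\varepsilon>0$,

$$
\rho(p)\to1\ \text{ for } p\le(1-\varepsilon)p^*,
\qquad
\rho(p)\to0\ \text{ for } p\ge(1+\varepsilon)p^*.
$$

The limits are as $n\to\infty$, uniformly over the stated ranges. An empty range imposes no condition.

For $q\in[0,1]$, define

$$
\psi_q=\max_J M_J^{-1/|J|},\qquad \alpha_q=\min_J\frac{v(J)}{|J|},
$$

where $J$ ranges over nonempty subgraphs of $H$ with $|J|\ge qm$. The numbers $\psi_q$ generalize the expectation threshold of Kahn and Kalai [8].

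Call $H$ *dense* if $v\log v=o(m)$. Call it *delocalized* if there are constants $q_0\in(0,1]$ and $C\ge0$ with $\alpha_{q_0}\le\alpha_0+C/\log n$.

**Theorem 1** ([1, Theorem 2.5]). *Let $H$ be dense and delocalized. The model has an AoN transition if and only if $\psi_q/\psi_{q'}\to1$ for all $q,q'\in(0,1)$. In that case $p^*=(1+o(1))\psi_q$ for every $q\in(0,1)$.*

### Previous work

Theorem 1 is the main result of Mossel, Niles-Weed, Sohn, Sun and Zadik [1]. Their proof runs through nine lemmas (3.8–3.11, 4.2 and 4.4–4.7). It bounds the MMSE from below by the planting trick and a truncated second moment. It bounds the MMSE from above by two separate first moment arguments, each with its own auxiliary subgraph and overlap ranges. They also prove an exponential-scale analogue [1, Theorem 5.3], using in addition a one-sided I-MMSE relation.

Lee, Pernice, Rajaraman and Zadik [2] determined the limiting MMSE curve of every dense graph, which is the strongest result we know in this setting. Their answer uses min–max thresholds $\varphi_q$ in place of $\psi_q$. Their proof combines the planting trick with an "onion decomposition" of $H$ and a new minimax theorem. More recently, Hou and Liu [3] studied weighted models at the exponential scale, and Huleihel [4] studied exact and almost exact recovery at constant edge probabilities.

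### What is new

We prove Theorem 1 in full from one non-asymptotic inequality, Lemma 2, which bounds the MMSE from both sides. The whole proof is in Sections 2 and 3. It needs no estimates for individual overlap sizes, no graph decomposition and no minimax theorem. The only results it quotes are the inequalities of Jensen and Markov.

Section 4 is not needed for Theorem 1. It derives the MMSE thresholds of [2] and the exponential-scale theorem of [1] from the same lemma. For transitions at $p^*\to0$, it gives an exponential-scale characterization without the stability hypothesis of [1].

Several ingredients are standard. Resampling from the posterior is the Nishimori identity, and the change of measure is the planting trick of Achlioptas and Coja-Oghlan [5]. Both are used in [1, 6]. The least expected subgraph count is a classical parameter [7, Chapter 3]. The simplification comes from two changes to the argument of [1, 6].

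1. The planting trick discards the probability that $G(n,p)$ contains $H$, bounding it by $1$. We keep this factor. It is what lets the argument prove recovery as well as impossibility.
2. In the second moment computation, we replace the truncation by a weight chosen so that $p$ cancels exactly.

## 2. The overlap inequality

Given $Y$, draw $S'$ from the posterior law of $S$, independently of $S$. Put $I=S\cap S'$. With $\pi_e=\mathbb P(e\in S\mid Y)$, we have $\mathrm{MMSE}=\sum_e\mathbb E[\pi_e-\pi_e^2]=m-\mathbb E|I|$. Therefore

$$
\rho=\mathbb E|I|/m. \tag{1}
$$

Let $w(J)=M_J\,p^{|J|}$ be the expected number of copies of $J$ in $G(n,p)$. Let $\Gamma=\mathbb E\,M_{A\cap B}$, where $A$ and $B$ are independent uniformly random copies of $H$.

**Lemma 2.** *For every $H$ and every $p\in(0,1]$,*

$$
\mathbb E\log w(I)\ \le\ \min_{J\subseteq H}\log w(J)+\log\Gamma,
\qquad\text{and}\qquad \Gamma\le(v+1)^v .
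$$

*The minimum includes $J=\varnothing$.*

*Proof.* Let $Q$ be the law of $G(n,p)$, and let $Z(y)$ be the number of copies of $H$ in a graph $y$. For each copy $A$ of $H$,

$$
\mathbb P(S=A,\,Y=y)=\mathbf 1\{A\subseteq y\}\,Q(y)/w(H).
$$

So $S'$ is uniform among the $Z(Y)$ copies of $H$ in $Y$, and $\mathbb P(Y=y)=L(y)Q(y)$, where $L=Z/w(H)$.

A graph containing $H$ contains every $J\subseteq H$. Hence

$$
\mathbb E\,\frac1{L(Y)}=Q(Z\ge1)\le w(J). \tag{2}
$$

Given $S$, a fixed copy $B$ of $H$ lies in $Y$ with probability $p^{m-|S\cap B|}$. Summing over all copies $B$ gives

$$
\mathbb E\big[L(Y)\,w(I)\big]
=\frac{\mathbb E\sum_B\mathbf 1\{B\subseteq Y\}\,w(S\cap B)}{M_H\,p^m}
=\frac{\mathbb E\sum_B M_{S\cap B}}{M_H}=\Gamma. \tag{3}
$$

Now write $\log w(I)=\log\frac1{L(Y)}+\log\big(L(Y)w(I)\big)$ and apply Jensen's inequality to each term. This proves the first claim.

For the second claim, fix $A$ and note that $M_{A\cap B}\le n^{|V(A)\cap V(B)|}$. Since $V(B)$ is a uniformly random $v$-subset of $[n]$, it contains a given set $U$ with probability at most $(v/n)^{|U|}$. Thus

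$$
\Gamma\le\sum_{U\subseteq V(A)}n^{|U|}\,\mathbb P\big(U\subseteq V(B)\big)
\le\sum_{U\subseteq V(A)}v^{|U|}=(v+1)^v. \qquad\blacksquare
$$

## 3. Proof of Theorem 1

Fix any sequence $p^*\in(0,1]$. For $q\in(0,1]$, put

$$
x=\log\frac1p,\qquad x^*=\log\frac1{p^*},\qquad
\lambda_q=\log\frac1{\psi_q}=\min_{J\subseteq H,\ |J|\ge qm}\frac{\log M_J}{|J|}.
$$

The numbers $\lambda_q$ are nonnegative and nondecreasing in $q$. We will show that the following are equivalent.

**(i)** For every $\varepsilon>0$, we have $\rho\to1$ uniformly on $x\ge x^*+\varepsilon$, and $\rho\to0$ uniformly on $0\le x\le x^*-\varepsilon$.

**(ii)** For every $q\in(0,1)$, we have $\lambda_q-x^*\to0$.

Statement (i) is AoN at $p^*$, and (ii) says that $\psi_q/p^*\to1$ for every $q\in(0,1)$. So the equivalence proves Theorem 1; for the "if" direction, take $p^*=\psi_{1/2}$.

### Step 1. The hypotheses

We use density and delocalization only through the following consequence: for some nonnegative $\delta=\delta_n\to0$,

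$$
\log\Gamma\le\delta m,
\qquad
\log M_J\ge|J|(\lambda_{q_0}-C)-\delta m\quad\text{for all }J\subseteq H. \tag{4}
$$

To check this, take $\delta=v\log(v+1)/m$, which tends to $0$ by density. Lemma 2 gives the first bound. For the second, note that

$$
v^{-v}\,n^{v(J)}\le\binom n{v(J)}\le M_J\le n^{v(J)}. \tag{5}
$$

The lower bound in (5) gives $\log M_J\ge|J|\,\alpha_0\log n-\delta m$. Delocalization and the upper bound in (5) give $\alpha_0\log n\ge\alpha_{q_0}\log n-C\ge\lambda_{q_0}-C$.

### Step 2. Two inequalities

Put $R=|I|/m$, so that $\mathbb ER=\rho$ by (1). Put

$$
f(J)=\frac{\log w(J)}m=\frac{\log M_J-x|J|}m,\qquad f_*=\min_{J\subseteq H}f(J)\le f(\varnothing)=0.
$$

The variable $f(I)-f_*$ is nonnegative. By Lemma 2 and (4), its mean is at most $\delta$.

Let $q\in(0,1)$. When $R\ge q$, the definition of $\lambda_q$ gives $f(I)\ge R(\lambda_q-x)$. Markov's inequality therefore gives

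$$
q\,(\lambda_q-x)\;\mathbb P(R\ge q)\le\delta \tag{6}
$$

if $\lambda_q>x$, and (6) is trivial otherwise.

Next, $f_*\le q(\lambda_q-x)$. This is clear if $\lambda_q\ge x$, and otherwise follows by evaluating $f$ at a subgraph attaining $\lambda_q$. Also, for $0<r\le q_0$,

$$
f(I)\ge R(\lambda_r-x)-CR\,\mathbf 1\{R<r\}-\delta.
$$

For $R\ge r$ this follows from the definition of $\lambda_r$. For $R<r$ it follows from (4) and $\lambda_r\le\lambda_{q_0}$. Substitute these two bounds into $\mathbb Ef(I)\le f_*+\delta$, and use $\mathbb E[R\,\mathbf 1\{R<r\}]\le\min(\rho,r)$. We obtain

$$
q\,(x-\lambda_q)\le\rho\cdot(x-\lambda_r)+C\min(\rho,r)+2\delta. \tag{7}
$$

### Step 3. The equivalence

**(ii) implies (i).** Fix $q\in(0,1)$ and $r\in(0,q_0)$. By (7) and (ii),

$$
(q-\rho)(x-x^*)\le Cr+o(1),
$$

uniformly in $x\ge0$. Hence

$$
\rho\ge q-\frac{Cr}\varepsilon-o(1)\ \text{ for }x\ge x^*+\varepsilon,
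\qquad
\rho\le q+\frac{Cr}\varepsilon+o(1)\ \text{ for }x\le x^*-\varepsilon.
$$

After letting $n\to\infty$, let $r\to0$. Then let $q\to1$ in the first bound and $q\to0$ in the second.

**(i) implies (ii).** Fix $q\in(0,1)$ and $\varepsilon>0$. At $x=x^*+\varepsilon$ we have $\mathbb ER\to1$. Since $R\le1$, it follows that $\mathbb P(R\ge q)\to1$. So (6) gives $\lambda_q\le x^*+\varepsilon+o(1)$.

It remains to show that $\lambda_q\ge x^*-\varepsilon-o(1)$. As $\lambda_q$ is nondecreasing and nonnegative, we may assume $q\le q_0$ and consider only those $n$ with $x^*\ge\varepsilon$. At $x=x^*-\varepsilon$ we have $\rho\to0$, and (7) with $r=q$ gives

$$
(q-\rho)(x^*-\varepsilon-\lambda_q)\le C\rho+2\delta\to0.
$$

Since $q-\rho\to q>0$, this is the required bound. As $\varepsilon$ was arbitrary, (ii) holds. This completes the proof of Theorem 1. $\blacksquare$

## 4. Two further consequences

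### 4.1. The MMSE thresholds of every dense graph

Following [2], for $q\in[0,1)$ define

$$
\varphi_q=\min_{T\subseteq H,\ |T|\le qm}\ \ \max_{T\subsetneq J\subseteq H}\ n^{-(v(J)-v(T))/(|J|-|T|)}.
$$

**Theorem 3** ([2, Theorem 3.1(a),(b)]). *Let $H$ be dense, and fix $q\in[0,1)$.*

*(a) If $\liminf p/\varphi_q>1$, then $\limsup\rho(p)\le q$.*

*(b) If $\limsup p/\varphi_q<1$, then $\liminf\rho(p)\ge q$.*

*Proof.* Let $u_t(J)=n^{v(J)}t^{|J|}$ and $\delta=v\log(v+1)/m$. For $t>0$, let $F$ minimize $u_t$ over the subgraphs of $H$. Lemma 2 and (5) give

$$
\mathbb E\log u_p(I)\le\log u_p(F)+2\delta m.
$$

Minimality gives $\mathbb E\log u_t(I)\ge\log u_t(F)$. Subtracting, we get

$$
\Big(\rho(p)-\frac{|F|}m\Big)\log\frac pt\le2\delta. \tag{8}
$$

Take $t=\sqrt{p\varphi_q}$. By (8), it suffices to show that $|F|\le qm$ when $t>\varphi_q$, and that $|F|>qm$ when $t<\varphi_q$.

Suppose $t>\varphi_q$, and let $T$ attain the minimum defining $\varphi_q$. Then $u_t(J)>u_t(T)$ whenever $T\subsetneq J\subseteq H$. Since $V(F\cap T)\subseteq V(F)\cap V(T)$, we have the standard submodular inequality

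$$
u_t(F\cup T)\,u_t(F\cap T)\le u_t(F)\,u_t(T).
$$

As $u_t(F\cap T)\ge u_t(F)$, it follows that $u_t(F\cup T)\le u_t(T)$. Hence $F\subseteq T$, and $|F|\le qm$.

Suppose $t<\varphi_q$. If $|F|\le qm$, then taking $T=F$ in the definition of $\varphi_q$ yields some $J\supsetneq F$ with $u_t(J)<u_t(F)$. This contradicts minimality. $\blacksquare$

Inequality (8) holds for every graph and every $n$. It determines the MMSE, with an explicit error, from the sizes of the minimizers of $n^{v(J)}t^{|J|}$ for $t$ near $p$.

### 4.2. The exponential scale

For $p^*$ bounded away from $1$, *exponential AoN at $p^*$* is defined like AoN, with the ranges $p\le(p^*)^{1+\varepsilon}$ and $p\ge(p^*)^{1-\varepsilon}$. Call $H$ *stable* if $\psi_1$ is bounded away from $1$ and

$$
\lim_{q\uparrow1}\ \liminf_{n\to\infty}\ \frac{\ln\psi_q}{\ln\psi_1}=1.
$$

The hypotheses of [1, Theorem 5.3], which include "first-moment stability", imply condition (b) below.

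**Theorem 4.** *Let $p^*$ be bounded away from $1$. Assume one of the following:*

*(a) $p^*\to0$, with no assumption on $H$;*

*(b) $H$ is stable, and either $\psi_1\to0$ or $v=n^{o(1)}$.*

*Then exponential AoN holds at $p^*$ if and only if $\ln\psi_q/\ln p^*\to1$ for every $q\in(0,1)$.*

*Proof.* We first note that $\Gamma\le4^m$. Fix $A$ and $J\subseteq A$. By symmetry, $M_J\,\mathbb P(J\subseteq B)$ is the number of copies of $J$ in $H$, which is at most $2^m$. Therefore $\Gamma\le\sum_{J\subseteq A}M_J\,\mathbb P(J\subseteq B)\le4^m$.

Lemma 2 and Steps 2 and 3 do not depend on the base of the logarithm. So (4) implies the equivalence of (i) and (ii) in any base $b=b_n>1$.

In case (a), set $q_0=1/2$. In case (b), fix $q_0\in(0,1)$ such that $\psi_{q_0}\le\psi_1^{1/2}$ for large $n$. Take logarithms to the base

$$
b=1/\min(p^*,\psi_{q_0}),\qquad\text{so that}\qquad\max(x^*,\lambda_{q_0})=1.
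$$

Since $M_J\ge1$ and $\lambda_{q_0}\le1$, both bounds in (4) hold with $C=1$ and $\delta=\ln\Gamma/(m\ln b)$. We check that $\delta\to0$.

- In case (a), and in case (b) with $\psi_1\to0$, we have $b\to\infty$. So $\delta\le\ln4/\ln b\to0$.
- In case (b) with $v=n^{o(1)}$, we have
$$
m\ln b\ge\tfrac12\ln M_H\ge\tfrac12v\ln(n/v)\gg v\ln(v+1)\ge\ln\Gamma.
$$

Thus (i) and (ii) are equivalent in base $b$. Exponential AoN at $p^*$ is statement (i) with $\varepsilon x^*$ in place of $\varepsilon$.

Suppose exponential AoN holds. Since $x^*\le1$, statement (i) holds, and hence so does (ii). Together with $\max(x^*,\lambda_{q_0})=1$, this forces $x^*\to1$. So $\lambda_q/x^*\to1$ for every $q\in(0,1)$.

Conversely, suppose $\lambda_q/x^*\to1$ for every $q\in(0,1)$. Again $x^*\to1$. So (ii) holds, hence (i), and hence exponential AoN. $\blacksquare$

To recover [1, Theorem 5.3], recall that $H$ is *first-moment-flat* if $\ln\psi_q/\ln\psi_{q'}\to1$ for all $q,q'\in(0,1)$. For stable $H$, letting $q'\uparrow1$ shows that this is equivalent to $\ln\psi_q/\ln\psi_1\to1$ for all $q\in(0,1)$. So under (b), exponential AoN occurs exactly when $H$ is first-moment-flat, and it then occurs at the first moment threshold $\psi_1=M_H^{-1/m}$.

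## References

Statement numbers refer to the arXiv versions.

[1] E. Mossel, J. Niles-Weed, Y. Sohn, N. Sun and I. Zadik, *Sharp thresholds in inference of planted subgraphs*, Ann. Appl. Probab. 35 (2025), 523–563. arXiv:2302.14830.

[2] D. Z. Lee, F. Pernice, A. Rajaraman and I. Zadik, *The fundamental limits of recovering planted subgraphs*, arXiv:2503.15723. Extended abstract in COLT 2025, PMLR 291, 3578–3579.

[3] Z. Hou and J. Liu, *Recovery thresholds for hidden weighted sparse graphs*, COLT 2026. arXiv:2606.14335.

[4] W. Huleihel, *Recovery of planted subgraphs*, arXiv:2607.00897 (2026).

[5] D. Achlioptas and A. Coja-Oghlan, *Algorithmic barriers from phase transitions*, FOCS 2008, 793–802.

[6] E. Mossel, J. Niles-Weed, N. Sun and I. Zadik, *A second moment proof of the spread lemma*, arXiv:2209.11347 (2022).

[7] S. Janson, T. Łuczak and A. Ruciński, *Random Graphs*, Wiley, 2000.

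[8] J. Kahn and G. Kalai, *Thresholds and expectation thresholds*, Combin. Probab. Comput. 16 (2007), 495–502.
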